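\documentclass[pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\erf{\mathop{\rm erf}}
\def\cN{{\cal N}}

\begin{document}
\title{Metastable states fill the $T=0$ hysteresis loop of the random-field
Ising model on random graphs, even below the critical disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously which magnetizations are carried by the single-spin-flip
stable states of the Gaussian random-field Ising ferromagnet on random graphs of
fixed connectivity $z$. For every $z$ and every disorder $R$ at which the
saturation loop is continuous, the quenched complexity is positive everywhere
inside the loop. It vanishes on the loop as $\frac{\epsilon}{4}\ln(1/\epsilon)$,
where $\epsilon$ is the distance in magnetization. For $z\ge4$ the loop remains
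filled in an interval below the critical disorder $R_c$, so the macroscopic jump
does not require a gap in the magnetization of the metastable states, contrary
to the accepted scenario. We prove that a gap does open below a threshold $R_g$,
with $0<R_g<R_c$ and $R_g/R_c\to1$ as $z\to\infty$. Finally, on any regular
graph, Euclidean lattices included, the number of states that can be reached by
a field history is subexponential.
\end{abstract}
\maketitle

\section{Introduction}

A disordered ferromagnet driven slowly at low temperature passes from one local
energy minimum to another. The standard model of this process is the
zero-temperature random-field Ising model (RFIM) \cite{S1993}. Its saturation
hysteresis loop is known exactly on random graphs of fixed connectivity $z$
\cite{DSS1997}. The loop is continuous for $z\le3$, whereas for $z\ge4$ it has a
jump when the disorder $R$ is below a critical value $R_c(z)$.

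Detcheverry, Rosinberg and Tarjus \cite{DRT2005} asked how this loop is related
to the distribution of the metastable states in the field-magnetization plane.
They showed that there are no such states outside the loop. For $z=2$ they
computed the quenched complexity $\Sigma_Q(m,H)$ with replicas and found that it
is positive inside the loop and zero on it. They conjectured the same for every
continuous loop, and proposed that a jump is due to a gap in the magnetization
of the metastable states. This scenario was later supported by simulations for
$z=4$ and on the cubic lattice \cite{PRT2008}, and by a replica calculation to
first order in $1/z$ \cite{RTP2009}. To our knowledge, neither half of it has
been established for any finite $z>2$. Ref.~\cite{DRT2005} also asked for an
analytical test, if only in one dimension, of the suggestion \cite{BM2004} that
the states accessible by a field history (the $H$-states) are exponentially
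numerous.

The aim of this work is to answer these questions with proofs. The conjecture on
continuous loops is true for all $z$. The proposed gap exists at weak disorder
for all $z\ge4$, but it does not appear together with the jump: just below $R_c$
the loop is discontinuous and still completely filled. The suggestion about
$H$-states is false on every regular graph. No replicas are needed, because we
construct the metastable states directly.

Section II defines the model, and Sec.~III gives the construction. The results
on the complexity are in Sec.~IV and those on $H$-states in Sec.~V. Section VI
lists what remains open. The more technical proofs are in Appendices A--D.

\section{Model}

The energy is
\be
{\cal H}=-J\sum_{\langle ij\rangle}s_is_j-\sum_i(H+h_i)s_i ,\qquad J>0,
\ee
on a simple $z$-regular graph with $N$ sites and $z\ge2$. The $h_i$ are
independent centered Gaussian variables of variance $R^2>0$. We write
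$\partial i$ for the set of neighbors of $i$, and $b_r\le z^{r+1}$ for the
largest number of sites in a ball of radius $r$. A sequence of graphs is
\emph{locally tree-like} if, for each $r$, the fraction of balls of radius $r$
that contain a cycle tends to zero. Uniform random $z$-regular graphs, called
random graphs below, have this property. The abbreviation w.h.p.\ means with
probability tending to one as $N\to\infty$, at fixed $z,R,H$. The positive
constants $c,C$ do not depend on $N$.

We identify a configuration with its set $S$ of up spins. It is metastable when
every spin is aligned with its local field, that is, when
\be\label{stab}
i\in S\iff|\partial i\cap S|\ge\theta_i ,\qquad
\theta_i=\theta_i(H)=\Big\lceil\frac{zJ-H-h_i}{2J}\Big\rceil .
\ee
The thresholds satisfy $\theta_i(H+2J)=\theta_i(H)-1$, and
\be
p_l\equiv\Pr(\theta_i\le l)
=\frac12\Big[1+\erf\Big(\frac{H+(2l-z)J}{R\sqrt2}\Big)\Big].
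\ee
Relaxing the two saturated configurations gives the states $S_-$ and $S_+$ on
the two branches of the loop. Every metastable $S$ satisfies
$S_-\subseteq S\subseteq S_+$ \cite{S1993,DRT2005}.

Let $\cN(M,H)$ be the number of metastable states with $\sum_is_i=M=Nm$, and let
$M_\pm$ be the magnetizations of $S_\pm$. We always take $M\equiv N\pmod 2$.
Statements about $\Sigma_Q$ are to be read as bounds on $N^{-1}\ln\cN$ that hold
w.h.p. Put
\be
k=\tfrac12\min(M-M_-,\,M_+-M).
\ee
There is one state for $k=0$. There is none for $k=1$, since two metastable
states cannot differ at a single site. We say that the loop is \emph{filled} at
$H$ if, for some $c>0$, w.h.p.
\be\label{filled}
\cN(M,H)\ge\tfrac14e^{ck}\qquad\text{for all $M$ with }k\ge2 .
\ee
This asks for a state at every possible value of $M$, and for $\Sigma_Q>0$
throughout the interior. A \emph{gap} is a fixed interval of $m$, of positive
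length, that w.h.p.\ lies between the branches and contains no metastable state.

The loop on random graphs is governed by the map
\be\label{F}
F_H(P)=\sum_{l=0}^{z-1}\binom{z-1}{l}P^l(1-P)^{z-1-l}p_l .
\ee
Let $P_-(H)$ and $P_+(H)$ be its smallest and largest fixed points in $[0,1]$.
They are the limits of the iterates $F_H^t(0)$ and $F_H^t(1)$. At every field
where $P_-$ is continuous, $M_-/N$ converges in probability to
\be\label{loop}
m_-(H)=2\sum_{l=0}^z\binom zlP_-^l(1-P_-)^{z-l}p_l-1 ,
\ee
and the upper branch is $m_+(H)=-m_-(-H)$. This formula is due to
Ref.~\cite{DSS1997}; a rigorous version for general random thresholds is in
Ref.~\cite{L2012}.

Appendix A shows that there is a single threshold $R_c(z)$. For $R\ge R_c$ the
fixed point is unique at every field and the loop is continuous. For $R<R_c$ the
loop has a jump. One has $R_c(2)=R_c(3)=0$ and $R_c(z)\le\sqrt{2/\pi}\,(z-1)J$.
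For $R<R_c$ we denote by $H_c$ the supremum of the fields with several fixed
points.

\section{Formalism}

The construction has two parts. We join $S_-$ to $S_+$ by a sequence of
metastable states with small steps. Small clusters that can be flipped freely
then supply the missing magnetizations and the entropy.

\subsection{Free clusters}

Call a connected set of two or three sites a \emph{free} dimer or trimer if
$\theta_i=1$ on the set and $\theta_j>z$ on all other sites adjacent to it. The
surrounding spins are down in every metastable state. The set itself is
entirely up or entirely down, and reversing it preserves metastability.
Distinct free clusters are disjoint.

Any $z$-regular graph contains $c_zN$ three-site paths with disjoint closed
neighborhoods, for some $c_z>0$. By the law of large numbers there are w.h.p.\ a
free trimer and at least $\rho_0N$ free dimers, where
\be
\rho_0=\tfrac12c_z(p_1-p_0)^2(1-p_z)^{2z}
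\ee
is positive and continuous in $(H,R)$.

\begin{lemma}\label{chain}
Suppose that w.h.p.\ there is a sequence of metastable states from $S_-$ to
$S_+$ in which consecutive states differ on at most $\rho_0N$ sites. Then the
loop is filled at $H$.
\end{lemma}

\noindent\emph{Proof.} Let $W$ be the union of one free trimer and
$\nu=\lfloor\rho_0N\rfloor$ free dimers. Turn $W$ down in every state of the
sequence. This gives metastable states $Z_0=S_-,\dots,Z_L=S_+\setminus W$ whose
sizes change by at most $\nu$ at each step.

Fix $M$ with $k\ge2$. Put $k'=\min(k,\lfloor\nu/2\rfloor)$ and
$j_s=(N+M)/2-|Z_s|$. Then $j_0\ge k'$ and $j_L\le2\nu+3-k'$. The interval
$[k',2\nu+3-k']$ is longer than $\nu$, so it contains some $j_s$. We reach
magnetization $M$ from $Z_s$ by turning up $l=j_s/2$ dimers if $j_s$ is even, or
the trimer and $l=(j_s-3)/2$ dimers if $j_s$ is odd. In both cases
$0\le l\le\nu$, and the number of choices is
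$\binom\nu l\ge2^{\min(l,\nu-l)}\ge2^{(k'-3)/2}$. Since $k\le N/2$, we have
$k'\ge\rho_0k/2$ for large $N$, and Eq.~(\ref{filled}) follows. \hfill$\Box$

\subsection{Metastable states from messages}

Attach a variable $a_{i\to j}\in\{0,1\}$ to each directed bond, and define
\be
(\Psi_Ha)_{i\to j}=1\iff\sum_{l\in\partial i\setminus j}a_{l\to i}\ge\theta_i(H).
\ee
This is the recursion of Ref.~\cite{DSS1997} written on a finite graph, an
instance of warning propagation \cite{CLR2021}. The map is increasing in $a$ and
in $H$. It therefore has a smallest and a largest fixed point, and every fixed
point lies between $\Psi_H^t{\bf0}$ and $\Psi_H^t{\bf1}$.

Let $\|\cdot\|$ count nonzero components. On locally tree-like graphs, for fixed
$t$,
\be\label{lln}
\frac{\|\Psi_H^t{\bf0}\|}{zN}\to F_H^t(0),\qquad
\frac{\|\Psi_H^t{\bf1}\|}{zN}\to F_H^t(1)
\ee
in probability. Indeed, the means obey the tree recursion up to $o(1)$, and the
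variances are $O(1/N)$ because each component depends on a ball of radius $t$.

Take \emph{any} fixed point $a$ of $\Psi_{H'}$, with $H\le H'\le H+2J$. Write
$\theta_i'=\theta_i(H')\in\{\theta_i-1,\theta_i\}$. We associate with $a$ a
metastable state at the field $H$, by imitating the lowering of the field from
$H'$ to $H$. The idea is suggested by Shukla's calculation of minor loops on the
Bethe lattice \cite{Sh2001}. Put
\be
u_i=\sum_{l\in\partial i}a_{l\to i},\qquad X=\{i:u_i\ge\theta_i'\}.
\ee
Call $j\in\partial i$ a \emph{child} of $i$ if $j\in X$ and $a_{j\to i}=0$. In
that case $u_j-a_{i\to j}<\theta_j'\le u_j$, so that
\be\label{child}
a_{i\to j}=1,\qquad u_j=\theta_j' .
\ee
Only sites of $X$ send the message $1$. Hence the neighbors of $i$ in $X$ are
exactly its children and the $u_i$ sites that send it a $1$. Sites outside $X$
have no children.

Now erase repeatedly any $i\in X$ that has $u_i<\theta_i$ and whose children, if
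any, have all been erased. Let $Y(a)$ be what remains of $X$.

\begin{lemma}\label{Y}
$Y(a)$ is metastable at $H$. It equals $S_-$ for the smallest fixed point at
$H'=H$, and $S_+$ for the largest fixed point at $H'=H+2J$.
\end{lemma}

\noindent\emph{Proof.} A site $i\notin Y$ is either outside $X$ or erased. In
both cases it has no child in $Y$, so $|\partial i\cap Y|\le u_i<\theta_i$.

Let $i\in Y$ and $a_{l\to i}=1$. If $l$ were erased, we would have
$u_l=\theta_l'$, which forces $a_{i\to l}=0$. Then $i$ would be a child of $l$
that has not been erased, which is impossible. So all the $u_i$ sites that send
$i$ a $1$ are in $Y$. If $u_i<\theta_i$, then $i$ also has a child in $Y$, and
$u_i+1\ge\theta_i'+1\ge\theta_i$. This proves Eq.~(\ref{stab}).

For a metastable $S$, let $\mu_{i\to j}$ be the indicator of $i\in S$. Equation
(\ref{stab}) gives $\Psi_H\mu\le\mu\le\Psi_{H+2J}\,\mu$. The smallest fixed
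point at $H$ thus lies below $\mu$, which gives $Y\subseteq X\subseteq S$. The
largest fixed point at $H+2J$ lies above $\mu$. For it, each $i\in S$ has
$u_i\ge\theta_i$ and is never erased, so $S\subseteq Y$. \hfill$\Box$

\medskip
The erasure could in principle amplify a small change in $a$. The next lemma
shows that it can only travel along lines on which the messages are themselves
sensitive to their initial condition. This is what links the interior of the
loop to its boundary.

\begin{lemma}\label{lip}
Let $a$ and $a'$ be fixed points at $H'$ and $H''$, both in $[H,H+2J]$. For
every $t\ge1$, the number of sites at which $Y(a)$ and $Y(a')$ differ is at most
\be
\|\Psi_{H'}^t{\bf1}-\Psi_{H'}^t{\bf0}\|
+z^{t+2}\Big(\|a-a'\|+\#\{i:\theta_i(H')\ne\theta_i(H'')\}\Big).
\ee
\end{lemma}

\noindent\emph{Proof.} Consider a line of descent $i_0,i_1,\dots,i_{t+1}$ for
$a$, each site being a child of the previous one. Let $1\le s\le t$. By
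Eq.~(\ref{child}), the neighbors of $i_s$ other than $i_{s-1}$ send it a total
of $\theta'_{i_s}-1$. The site $i_{s+1}$ is one of these neighbors and sends
$0$. Raising this one message to $1$ therefore raises the message
$i_s\to i_{s-1}$ at the next iteration.

All iterates of ${\bf1}$ lie above $a$, so induction along the line gives
$(\Psi_{H'}^t{\bf1})_{i_1\to i_0}=1$. On the other hand,
$(\Psi_{H'}^t{\bf0})_{i_1\to i_0}\le a_{i_1\to i_0}=0$. The first term thus
bounds the number of sites from which such a line starts.

For any other site $i$, all lines of descent have at most $t$ steps. Whether
$i\in Y$ is then decided by the thresholds and the incoming messages within
distance $t+1$ of $i$. The second term bounds the number of sites for which
these data differ between the two constructions. \hfill$\Box$

\section{Results for the quenched complexity}

\subsection{Vicinity of the loop}

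We start with a result that holds on any regular graph and at any disorder. Let
$\rho N$ be the number of bonds $\{i,j\}$, disjoint from $S_-$, for which
$S_-\cup\{i,j\}$ is metastable. Free dimers are among them, so
$\rho_0\le\rho\le z/2$ w.h.p.

\begin{theorem}\label{edge}
There are constants $\epsilon_0,C>0$, uniform for $H$ in a bounded interval,
such that w.h.p., for all $2\le k\le\epsilon_0N$,
\be
\Big|\ln\cN(M_-+2k,H)-\frac k2\ln\frac{2e\rho N}{k}\Big|
\le C\big(k\sqrt{k/N}+\ln N\big).
\ee
On random graphs, at every field where $P_-$ is continuous, $\rho$ converges in
probability to
\be\label{rho}
\rho_-=\frac z2\Big[\sum_{l=0}^{z-1}\binom{z-1}{l}P_-^l\,Q^{z-1-l}(p_{l+1}-p_l)\Big]^2,
\qquad Q=1-F_{H+2J}\big(P_-(H)\big).
\ee
The upper branch is obtained by spin reversal.
\end{theorem}

The proof is in Appendix B. In terms of the magnetization per spin,
\be\label{edgelaw}
\Sigma_Q(m_-+\epsilon,H)=\frac\epsilon4\ln\frac{4e\rho_-}{\epsilon}+O(\epsilon^{3/2}).
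\ee
For large $R$ one finds $\rho_-\simeq zJ^2/\pi R^2$. At $z=2$ this is the
prefactor of the large-$R$ expansion in Appendix C of Ref.~\cite{DRT2005}.

Theorem \ref{edge} also tests a proposal of Ref.~\cite{DRT2005}, that for
$R<R_c$ the boundary of the populated region follows the intermediate root of
$F_H(P)=P$. That root merges with $P_-$ as the jump is approached, whereas the
populated strip above $m_-$ keeps a width of at least $2\epsilon_0$. The
proposal therefore fails for every $R<R_c$. The complexity is discontinuous at
the jump, where a whole interval of magnetizations loses its states at once. A
departure from the intermediate root, in the opposite direction, was found at
order $1/z$ in Ref.~\cite{RTP2009}.

\subsection{Interior of the loop}

\begin{theorem}\label{main}
On random graphs, and on any locally tree-like sequence of $z$-regular graphs:

(a) If $R\ge R_c(z)$, the loop is filled at every $H$. This covers all $R$ when
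$z=2$ or $3$.

(b) If $R<R_c(z)$, the loop is filled for $|H|>H_c$.

(c) If $z\ge4$, there is $R_*<R_c(z)$ such that the loop is filled at every $H$
for all $R>R_*$.
\end{theorem}

\noindent\emph{Proof.} Let $H_s=H+2Js/L$ for $s=0,\dots,L$. Choose a fixed point
$a^s$ at each $H_s$, taking the smallest for $s=0$ and the largest for $s=L$. By
Lemma \ref{Y}, the states $Y(a^s)$ lead from $S_-$ to $S_+$.

For every $\tau$, both $a^s$ and $a^{s+1}$ lie between $\Psi_{H_s}^\tau{\bf0}$
and $\Psi_{H_{s+1}}^\tau{\bf1}$. Equation (\ref{lln}) with large $\tau$ shows
that $\|a^s-a^{s+1}\|/zN\le P_+(H_{s+1})-P_-(H_s)+o(1)$.

A threshold changes between $H_s$ and $H_{s+1}$ when $h_i$ falls in a
$2J$-periodic array of intervals of length $2J/L$. Since the Gaussian density is
unimodal, this has probability at most $\pi_L=[1+2J/(R\sqrt{2\pi})]/L$.

By Lemma \ref{lip}, consecutive states therefore differ on at most
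$(\Gamma_{t,L}+o(1))N$ sites, where
\be
\Gamma_{t,L}=\max_{0\le s<L}\Big\{z\big[F_{H_s}^t(1)-F_{H_s}^t(0)\big]
+z^{t+2}\Big(z\big[P_+(H_{s+1})-P_-(H_s)\big]+\pi_L\Big)\Big\}.
\ee
By Lemma \ref{chain}, the loop is filled on the set
\be
{\cal O}=\{(H,R):\ \Gamma_{t,L}<\rho_0\ \text{for some }t,L\}.
\ee
This set is \emph{open}. Indeed, $P_+$ is an infimum and $P_-$ a supremum of
continuous functions of $(H,R)$, so $\Gamma_{t,L}$ is upper semicontinuous.

Suppose that the fixed point of $F_{H'}$ is unique for all $H'\in[H,H+2J]$. Then
$F_{H'}^t(1)-F_{H'}^t(0)$ decreases to zero, uniformly on this interval by
Dini's theorem. Fix $t$ so that the first term of $\Gamma_{t,L}$ is below
$\rho_0/2$. The function $P_-=P_+$ is continuous on the interval, so the second
term is below $\rho_0/2$ for large $L$. Thus $(H,R)\in{\cal O}$, which proves
(a).

The symmetry $F_{2J-H}(1-P)=1-F_H(P)$ confines multiple fixed points to the
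fields in $[2J-H_c,H_c]$. This interval is disjoint from $[H,H+2J]$ when
$|H|>H_c$, which proves (b).

For (c), note that $R_c>0$ when $z\ge4$. This is known from
Ref.~\cite{DSS1997}, and it also follows from (a) and Theorem \ref{gap} below.
There is $H_*$ such that $F_{H'}'<1$ on $[0,1]$ whenever $|H'|\ge H_*-2J$ and
$R_c/2\le R\le R_c$, because all the differences $p_{l+1}-p_l$ are then small.
Hence ${\cal O}$ contains these values of $R$ for $|H|\ge H_*$. It also contains
the compact segment $[-H_*,H_*]\times\{R_c\}$, by the proof of (a). Being open,
it contains $[-H_*,H_*]\times(R_*,R_c]$ for some $R_*\in[R_c/2,R_c)$.
\hfill$\Box$

\medskip
Part (a) and Eq.~(\ref{edgelaw}) show that a continuous loop is exactly the
contour $\Sigma_Q=0$, for every connectivity. Part (c) has a simple
interpretation. The jump shrinks to zero as $R\uparrow R_c$, but the density of
free dimers does not, and they bridge any small discontinuity. On random graphs
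with $R_*<R<R_c$, the loop thus has a macroscopic jump and there is no gap at
any field.

\subsection{Weak disorder}

Let $R_g(z)$ be the supremum of the values of $R$ for which the loop on random
graphs fails to be filled at some field.

\begin{theorem}\label{gap}
On random graphs with $z\ge4$:

(a) Let $(4-z)J<H<(z-2)J$ and $\kappa=1/(16e^9z^5)$. For all small enough $R$,
the interval $1-2\kappa\le m\le1-14(1-p_{z-2})$ is a gap.

(b) Let $R=\varrho zJ$ with $\varrho<\sqrt{2/\pi}$ fixed. For all large enough
$z$ there is a gap at $H=0$.
\end{theorem}

The proof is in Appendix C. With spin reversal, part (a) covers every
$|H|<(z-2)J$, except $H=0$ when $z=4$. Its mechanism is that almost every down
spin needs three down neighbors, and small subsets of a random graph have too
few bonds for this. Theorems \ref{main} and \ref{gap}, with the bound on $R_c$
in Sec.~II, give
\be\label{window}
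0<R_g(z)<R_c(z)\quad(z\ge4),\qquad
\lim_{z\to\infty}\frac{R_g(z)}{zJ}=\lim_{z\to\infty}\frac{R_c(z)}{zJ}=\sqrt{\frac2\pi}.
\ee
The two thresholds differ at every finite $z\ge4$ and agree in the mean-field
limit, around which the expansion of Ref.~\cite{RTP2009} is made.

\section{Number of $H$-states}

An $H$-state is a configuration reached from saturation by a finite sequence of
slow field sweeps. Let $\cN_{\rm hist}$ be their total number, all final fields
included.

\begin{theorem}\label{hist}
On any sequence of $z$-regular graphs and for any $R$, w.h.p.
\be
c\sqrt N\le\ln\cN_{\rm hist}\le C\,\frac{N\ln\ln N}{\ln N}.
\ee
The upper bound improves to $CN^{1-1/(2d+2)}\ln N$ on the periodic hypercubic
lattice in $d$ dimensions, and to $C\sqrt N\ln^2N$ for $z=2$.
\end{theorem}

The complexity of the $H$-states is therefore zero everywhere, and in one
dimension $\cN_{\rm hist}=\exp(N^{1/2+o(1)})$. Wherever $\Sigma_Q>0$, only an
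exponentially small fraction of the metastable states can be prepared with a
uniform field.

For independent hysteretic units (the Preisach model), reachable states are
known to correspond to increasing subsequences of a permutation
\cite{TM2020,FMT2022}. This is the origin of the scale $\sqrt N$, and our lower
bound uses the same idea. The difficulty in the RFIM is that avalanches interact
and may be macroscopic. In Appendix D we encode each $H$-state by a short list
of obstructions met while the saturation loop is shrunk onto it. Each
obstruction uses up either a large avalanche or a pair of nearby sites with
suitably ordered random fields, and both are in limited supply.

\section{Discussion}

The result of Ref.~\cite{DRT2005} for the chain extends to all connectivities:
a continuous loop is the boundary of the region of positive complexity. Below
the critical disorder, the scenario of Refs.~\cite{DRT2005,PRT2008,RTP2009} must
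be amended in two ways. The gap opens at a disorder strictly smaller than $R_c$,
and the $H$-states are never exponentially numerous.

Several questions remain. We have bounded $\Sigma_Q$ in the interior of the
loop, but we have neither computed it there nor proved that
$N^{-1}\ln\cN$ converges. The proof gives no useful estimate of $R_c-R_g$, and
we have not shown that a gap is present for every $R<R_g$. Theorems \ref{edge}
(apart from the formula for $\rho_-$) and \ref{hist} hold on Euclidean lattices,
but Theorems \ref{main} and \ref{gap} do not address them. Both proofs of a gap
rely on expansion properties that such lattices lack, so the gap inferred
numerically on the cubic lattice \cite{PRT2008} would need a different
explanation if it survives the thermodynamic limit.

\appendix
\section{}

This Appendix establishes the properties of $R_c$ stated in Sec.~II.

For $0<P<1$, the value $F_H(P)$ increases strictly from $0$ to $1$ with $H$. So
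$P$ is a fixed point at exactly one field $\eta(P)$. This function runs from
$-\infty$ to $+\infty$, and $\eta'=(1-F_H')/\partial_HF_H$ at $H=\eta(P)$. It is
constant on no interval, because $F_H(P)-P$ is a nonzero polynomial.

There are two cases. If $F_H'\le1$ at all fixed points, $\eta$ is strictly
increasing, and the fixed point is unique and continuous in $H$. If $F_H'>1$ at
some fixed point, $\eta$ is not monotone. Then $P_-(H)$ skips an interval, and
the magnetization (\ref{loop}) jumps.

The second case is an open condition on $R$. We show that it persists when $R$
is decreased. Fix $P$, and let $w_l$ be the binomial weights in Eq.~(\ref{F}).
Then
\be
P(1-P)F_H'(P)=\sum_lw_l\,[l-(z-1)P]\,p_l .
\ee
Let $\tilde p_l$ correspond to $\tilde R<R$, each field being chosen so that $P$
is a fixed point. Then $\sum_lw_l(\tilde p_l-p_l)=0$. Moreover $\tilde p_l-p_l$
has the sign of $l-l_0$ for some real $l_0$, since the arguments of the two
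error functions are affine in $l$ and the one for $\tilde R$ is steeper. The
change in the sum above is thus $\sum_lw_l(l-l_0)(\tilde p_l-p_l)\ge0$. Hence
the second case occurs exactly on an interval $0<R<R_c$, possibly empty.

For $z\le3$, the polynomial $F_H(P)-P$ has degree at most two, is positive at
$0$ and is negative at $1$. It has one root in between, so $R_c=0$. In general,
$F_H'\le(z-1)\max_l(p_{l+1}-p_l)\le\sqrt{2/\pi}\,(z-1)J/R$, which gives the
bound on $R_c$.

\section{}

Here we prove Theorem \ref{edge}.

Let $S$ be metastable with $|S\setminus S_-|=k$. Split $S\setminus S_-$ into
clusters by joining sites at distance at most two. A site and its neighbors meet
at most one cluster, so $S_-\cup\gamma$ is metastable for each cluster $\gamma$.
Each site of $\gamma$ has a neighbor in $\gamma$, since otherwise its local
field would be the same as in $S_-$. There are thus no clusters of size one, and
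those of size two are among the $\rho N$ bonds. By the standard bound on
connected sets in a graph of degree at most $z^2$, there are at most $N(ez^2)^s$
possible clusters of size $s$. For small $w>0$,
\be
\cN(M_-+2k,H)\,w^k\le\prod_\gamma(1+w^{|\gamma|})\le\exp\big[N(\rho w^2+Cw^3)\big],
\ee
where the product runs over the possible clusters. The choice
$w=(k/2\rho N)^{1/2}$ gives the upper bound.

Conversely, any $l$ of the $\rho N$ bonds at mutual distances of at least three
can be flipped together. Each choice excludes a bounded number of others, so
there are at least $(\rho N-Cl)^l/l!$ such families. Take $l=k/2$ for even $k$.
For odd $k$, take $l=(k-3)/2$ and flip a free trimer as well. Stirling's formula
gives the lower bound, with an error $O(k^2/N+\ln N)$. All constants depend only
on $z$ and on a lower bound for $\rho_0$.

It remains to find the limit of $\rho$. By Lemma \ref{Y}, the set
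$X^t=\{i:\sum_l(\Psi_H^t{\bf0})_{l\to i}\ge\theta_i\}$ is contained in $S_-$. By
Eq.~(\ref{loop}), the two sets have the same limiting density when $N\to\infty$
and then $t\to\infty$. Since $X^t$ is determined locally, $\rho$ may be computed
on the infinite tree.

There, each other neighbor of an end $i$ of the bond is up by itself with
probability $P_-$. It is down, and remains stable when $i$ is turned up, with
probability $Q$. The bond can be flipped exactly when, at each end, all $z-1$
other neighbors are of these two kinds and the threshold equals $l+1$, where $l$
of them are up. The two ends are independent and there are $zN/2$ bonds, which
gives Eq.~(\ref{rho}).

\section{}

Here we prove Theorem \ref{gap}. Both parts start from standard properties of
random regular graphs \cite{HLW2006}.

(a) W.h.p.\ every set $A$ with $|A|\le\kappa N$ contains at most $5|A|/4$ bonds.
To see this, use the pairing model, which is simple with probability bounded
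away from zero. A given set of $s\le\kappa N$ sites contains at least
$l=\lceil5s/4\rceil$ bonds with probability at most
\be
\frac{(zs)^{2l}}{2^l\,l!}\Big(\frac2{zN}\Big)^l\le\Big(\frac{ezs}N\Big)^{5s/4}.
\ee
Summing over sets gives at most
$\sum_{1\le s\le\kappa N}[e^{9/4}z^{5/4}(s/N)^{1/4}]^s$. The bracket is at most
$1/2$ and tends to zero for each fixed $s$, so the sum tends to zero.

Put $q=1-p_{z-2}$. In the stated range of $H$, both $q$ and $p_1$ vanish as
$R\to0$. Take $R$ so small that $7q<\kappa$ and $3p_1<\kappa$. W.h.p.\ at most
$1.1\,qN$ sites have $\theta_i>z-2$, and at most $1.1\,p_1N$ sites have
$\theta_i<2$.

Consider a configuration whose down spins are all stable, and let $A$ be the set
of these spins. A site of $A$ with $\theta_i\le z-2$ has at least three
neighbors in $A$. If $|A|\le\kappa N$, then $3(|A|-1.1\,qN)\le5|A|/2$, so
$|A|<7qN$. No metastable state therefore lies in the stated interval. The same
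is true of each configuration visited during the relaxation from the all-up
state, one spin at a time. Hence $S_+$ lies above the interval.

In the relaxation from the all-down state, each flipped site with $\theta_i\ge2$
has two neighbors that were flipped earlier. While the flipped set $A$ has at
most $\kappa N$ sites, $2(|A|-1.1\,p_1N)\le5|A|/4$, so $|A|<3p_1N$. Thus
$|S_-|<\kappa N$, and $S_-$ lies below the interval.

(b) By Friedman's theorem \cite{F2008}, w.h.p.\ all adjacency eigenvalues other
than the trivial one are at most $\lambda=2\sqrt z$ in modulus. Every
configuration of magnetization $m$ then satisfies
\be
\sum_i\Big(\sum_{j\in\partial i}s_j-zm\Big)^2\le\lambda^2N .
\ee
So the inner sum is at least $zm-y$ on all but $\lambda^2N/y^2$ sites, for any
$y>0$. Suppose that all down spins are stable at $H=0$. Outside this exceptional
set, every site with $h_i>J(y-zm)$ is up. The empirical distribution of the
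$h_i$ converges uniformly. With $y=(\lambda^2R/J)^{1/3}$ we get, w.h.p.\ and for
all such configurations,
\be
m\ge\phi(m)-\frac{2Jy}{R\sqrt{2\pi}}-\frac{2\lambda^2}{y^2}-o(1)
\ge\phi(m)-3\Big(\frac2{\varrho\sqrt z}\Big)^{2/3},
\ee
where $\phi(m)=\erf[m/(\varrho\sqrt2)]$. Since $\phi'(0)>1$, this inequality
fails on a fixed interval $I\subset(0,1)$ when $z$ is large. As in (a), $I$
contains no metastable state and $S_+$ lies above it. By spin reversal, $S_-$
lies below $-I$.

\section{}

Here we prove Theorem \ref{hist}.

\emph{Minor loops.} The $n=(z+1)N$ critical fields $-h_i+(z-2l)J$, with
$0\le l\le z$, are almost surely distinct. Order them as $c_1<\dots<c_n$. They
divide the field axis into levels $0,\dots,n$. Crossing $c_\ell$ changes the
stability condition of a single site $v_\ell$.

At level $\ell$, let $U_\ell S$ be the smallest superset of $S$ whose down spins
are all stable. Let $D_\ell S$ be the largest subset of $S$ whose up spins are
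all stable. Both maps are increasing in $S$ and in $\ell$. Raising or lowering
the field to level $\ell$ takes a metastable state $S$ to the metastable state
$U_\ell S$ or $D_\ell S$, respectively \cite{S1993}.

A minor loop $(\beta,\alpha;B,T)$ consists of levels $\beta\le\alpha$ and of
states $B,T$, metastable at these levels, with $T=U_\alpha B$ and $B=D_\beta T$.
If $\beta<\alpha$, it can be shrunk by a top move or a bottom move, which lead
respectively to
\be
(\beta,\alpha-1;\,B,\,U_{\alpha-1}B),\qquad(\beta+1,\alpha;\,D_{\beta+1}T,\,T).
\ee
These are again minor loops. For instance, $B\subseteq U_{\alpha-1}B\subseteq T$
implies $D_\beta U_{\alpha-1}B=B$.

The avalanches of the two moves are $A^+=T\setminus U_{\alpha-1}B$ and
$A^-=D_{\beta+1}T\setminus B$. The set $A^+$ is empty, or connected and
containing $v_\alpha$, because $T$ is recovered from $U_{\alpha-1}B$ by crossing
$c_\alpha$. The same holds for $A^-$ and $v_{\beta+1}$. Each move removes its
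avalanche from $T\setminus B$. We need three facts, the first being a form of
return-point memory \cite{S1993}.

(i) \emph{Every $H$-state $S$, reached at level $\ell$, is the end point
$(\ell,\ell;S,S)$ of a sequence of $n$ moves from the saturation loop.} The
saturated states are end points. Suppose that $(\ell,S)$ is an end point with
$\ell<n$. The last top move started from some $(\beta,\ell+1;B,T)$, with
$S=U_\ell B$. Then $U_{\ell+1}S=U_{\ell+1}B=T$, and $(\ell+1,T)$ is the end
point obtained by using a bottom move instead. The set of end points is thus
closed under raising the field, and likewise under lowering it.

(ii) \emph{If $S$ is as in (i), $\beta<\ell<\alpha$ and
$B\subseteq S\subseteq T$, then at least one move preserves these inclusions.}
We call such a move allowed. In the sequence given by (i), take the first loop
$(\beta',\alpha';B',T')$ with $\alpha'<\alpha$ or $\beta'>\beta$. By symmetry,
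assume $\alpha'=\alpha-1$ and $\beta'\le\beta$. We have
$B'\subseteq S\subseteq T$, and the up spins of $B'$ are stable at level
$\beta$. Hence $B'\subseteq D_\beta T=B$, and
$S\subseteq T'=U_{\alpha-1}B'\subseteq U_{\alpha-1}B$. The top move is allowed.

(iii) \emph{If $A^+\cap A^-=\emptyset$, one move does not change the avalanche
of the other.} Indeed, $B\subseteq B\cup A^-\subseteq U_{\alpha-1}B$ gives
$U_{\alpha-1}(B\cup A^-)=U_{\alpha-1}B$, and the other case is symmetric.

The top move is allowed exactly when $A^+\cap S=\emptyset$, and the bottom move
exactly when $A^-\subseteq S$. So a forbidden move stays forbidden as long as
its avalanche is unchanged.

\emph{Encoding.} Given $(\ell,S)$, start from the saturation loop and repeat the
following. Propose the move with the smaller avalanche, taking the top move in a
tie. If it is allowed, make it. If it is forbidden, record the number of moves
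made so far. Then make opposite moves, up to and including the first one whose
avalanche meets the forbidden avalanche. These moves are allowed by (ii) and
(iii).

Stop as soon as $\alpha=\ell$ or $\beta=\ell$. In the first case
$T=U_\ell B\subseteq S$, so $S=T$; in the second case $S=B$. The procedure can
be replayed from $\ell$ and the records alone, so these data determine $S$.

Fix an integer $r\ge1$, and call an avalanche large if it has more than $r$
sites. The avalanches of the moves made are disjoint, so at most $N/r$ of them
are large. Consider any record except the last.

If the forbidden avalanche is large, so is that of the first opposite move.
Otherwise, look at the last opposite move. Either its avalanche is large, or two
avalanches of at most $r$ sites intersect. In the latter case $v_{\beta+1}$ and
$v_\alpha$ are within distance $2r$, and we call $[c_{\beta+1},c_\alpha]$ a close
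interval. The close intervals found in this way are distinct and nested.

Let $\Lambda_r$ be the largest size of a nested family of close intervals in the
sample. For every $H$-state the number of records is then at most
$K=1+N/r+\Lambda_r$. Hence, for $K\le n$,
\be\label{count}
\cN_{\rm hist}\le(n+1)(en/K)^K .
\ee
The same inequality holds with any upper bound on $K$ not exceeding $n$.

\emph{Nested intervals.} An interval whose two ends belong to the same site has
one of $z$ possible lengths, so a nested family contains at most $z$ of these.
By greedy coloring, the ordered pairs of distinct sites within distance $2r$
split into at most $4b_{2r}$ classes in which no two pairs share a site. Fixing
the two values of $l$ as well gives at most $4(z+1)^2b_{2r}=O(N)$ classes.

Within a class, the pairs of end points are independent and identically
distributed, and the two coordinates are independent. Any $j$ of them therefore
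form a nested family with probability at most $1/j!$. A class contains such a
family with probability at most $\binom Nj/j!\le(e^2N/j^2)^j$. Taking
$j=\lceil3\sqrt N\rceil$ and summing over classes shows that w.h.p.
\be
\Lambda_r\le Cb_{2r}\sqrt N .
\ee

On a general graph, take $r=\lfloor\ln N/(8\ln z)\rfloor$. Then
$b_{2r}\le zN^{1/4}$ and $K=O(N/\ln N)$. On the hypercubic lattice,
$b_{2r}\le(4r+1)^d$, and we take $r=\lceil N^{1/(2d+2)}\rceil$. Equation
(\ref{count}) gives the first two upper bounds.

For $z=2$, every site of an avalanche triggered at $c_\ell$ has
$|h_i+c_\ell|\le2J$. The fields on $r+1$ given consecutive sites lie within $4J$
of the first one with probability at most $[\erf(4J/(R\sqrt2))]^r$. For
$r=\lceil C\ln N\rceil$ there is thus w.h.p.\ no large avalanche. The term $N/r$
drops out of $K$, and $K=O(\sqrt N\ln N)$ gives the third bound.

\emph{Lower bound.} Put $x_i=zJ-h_i$. Among $c_zN$ bonds $\{i,j\}$ with disjoint
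closed neighborhoods, w.h.p.\ a positive fraction have $x_i\in(0,J)$,
$x_j\in(J,2J)$, and $h_l<-(z+1)J$ on all surrounding sites. As long as $H\le J$,
the surrounding spins stay down. Such a dimer then turns up at the field
$x_i\in(0,J)$ and down at the field $x_j-2J\in(-J,0)$.

Given the set of these dimers, their switching fields are independent, and the
intervals $[x_j-2J,x_i]$ are identically distributed. The longest increasing
subsequence of a uniform random permutation of $n'$ elements has length
$(2+o(1))\sqrt{n'}$ in probability \cite{AD1999}. So w.h.p.\ at least $c\sqrt N$
of the intervals are nested. Starting from negative saturation, set these dimers
from the outermost to the innermost, by sweeping just beyond one end of each
interval. No such sweep disturbs the dimers already set. All $2^{c\sqrt N}$
patterns are therefore reached.

\end{document}
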